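\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathcal G}
\newcommand{\hh}{\mathfrak h}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sd}{\mathsf d}
\newcommand{\sff}{\mathsf f}

\begin{document}

\title{Martin kernels in exponential neighborhoods of generic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-elementary group act geometrically with a contracting element. Liu and Yang mapped a full measure subset of the horofunction boundary into the minimal Martin boundary of any finitely supported random walk. They proved that Martin kernels converge in linear neighborhoods of generic rays, and left open whether the identity of the group extends continuously.

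We prove convergence in exponential neighborhoods, for all random walks with superexponential moment. We then show that this is optimal up to the rate, and that the answer to their question is negative. For a symmetric nearest neighbor walk on a small cancellation group, the identity extends continuously at almost no point, and the boundary map is not continuous on any set of full measure. Finally, we obtain the continuous extension for nearest neighbor walks on all non-elementary irreducible right-angled Coxeter groups, without assuming a Morse hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated non-amenable group. Let $\mu$ be an \emph{irreducible} probability measure on $G$, meaning that its support generates $G$ as a semigroup. The Green function and the Martin kernels are
\[
\Gr(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y),\qquad K_y(x)=\frac{\Gr(x,y)}{\Gr(e,y)}.
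\]
The pointwise limits $K_\zeta$ of $K_y$ as $y\to\infty$ form the Martin boundary $\partial_{\mathcal M}G$. A point $\zeta$ is \emph{minimal} if $K_\zeta$ is harmonic and every harmonic function $h$ with $0\le h\le K_\zeta$ is a multiple of it. The minimal points form the set $\partial^m_{\mathcal M}G$.

Suppose for the moment that $\mu$ has finite support. Ancona \cite{Anc} proved that the Martin boundary of a hyperbolic group is its Gromov boundary. Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} proved that the Martin boundary always covers the Floyd boundary, which treats the conical points of relatively hyperbolic groups. Cordes, Dussaule and Gekhtman \cite{CDG} mapped the Morse boundary of a hierarchically hyperbolic group into the Martin boundary. Liu and Yang \cite{LY} reached generic directions in the following setting, which we keep throughout.

The group $G$ is not virtually cyclic, and it acts properly and cocompactly on a proper geodesic space $(X,d)$ with a (strongly) contracting element. We fix $o\in X$, write $|u|=d(o,u)$, and regard $g\in G$ as the point $go$. The horofunction compactification $\overline X=X\cup\partial_hX$ is the closure of the functions $b_y=d(\cdot,y)-|y|$. The \emph{class} $[\xi]$ of $\xi\in\partial_hX$ consists of the $\eta$ for which $b_\eta-b_\xi$ is bounded. We fix a Patterson--Sullivan measure $\nu$ on $\partial_hX$.

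\begin{thm}[{\cite[Theorem 1.3 and Section 9]{LY}}]\label{thm:LY}
Let $\mu$ be finitely supported. There is an equivariant map from a $\nu$-conull subset of $\partial_hX$ to $\partial^m_{\mathcal M}G$ which is injective on classes and continuous for a direct limit topology. Martin kernels converge to it in linear neighborhoods of the corresponding rays.
\end{thm}

Two questions are left open in \cite[Section 1.1]{LY}.

\begin{prob}\label{prob}
Does the identity of $G$ extend continuously to this boundary map? Is the boundary map continuous for the subspace topology on some conull set?
\end{prob}

We strengthen Theorem \ref{thm:LY}, show that the strengthened form is essentially the best possible, and answer both questions negatively.

\subsection{The partial boundary maps}
For $y,\xi\in\overline X$ consider the Gromov product
\[
\langle y,\xi\rangle=-\tfrac12\inf_{u\in X}\bigl(b_y(u)+b_\xi(u)\bigr)\in[0,\infty].
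\]
It measures how long $y$ follows the direction $\xi$. For $y\in X$ it equals $\frac12(|y|-b_\xi(y))$. We say that $\mu$ has \emph{superexponential moment} if $\sum_g\mu(g)e^{A|g|}<\infty$ for every $A$.

\begin{thm}\label{thm:main}
There are a $G$-invariant $\nu$-conull set $\Lambda\subset\partial_hX$ and a function $\hh:\Lambda\to[1,\infty)$, with compact sublevel sets and with $\nu(\hh>t)\le Ce^{-ct}$ for some $C,c>0$, for which the following holds. Put $\hh(g)=|g|$ for $g\in G$.

For every irreducible $\mu$ with superexponential moment, there are $\kappa>0$ and an equivariant extension $\Psi:G\cup\Lambda\to G\cup\partial^m_{\mathcal M}G$ of the identity such that, for all $\xi,\eta\in\Lambda$:
\begin{enumerate}
\item $\Psi(\xi)=\Psi(\eta)$ if and only if $[\xi]=[\eta]$.
\item If a sequence $y_n\in G\cup\Lambda$ accumulates only in $[\xi]$, and
\begin{equation}\label{eq:exp}
\hh(y_n)\le e^{\kappa\langle y_n,\xi\rangle}\quad\text{for all large }n,
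\end{equation}
then $\Psi(y_n)\to\Psi(\xi)$.
\end{enumerate}
\end{thm}

Linear neighborhoods fall under the case $\hh(y_n)=O(\langle y_n,\xi\rangle)$, and continuity for the direct limit topology under the case $\hh(y_n)=O(1)$. See Remark \ref{rem:compare}. The next corollary is immediate from the theorem. It shows that continuity can fail only on sets of doubly exponentially small measure.

\begin{cor}
The map $\Psi$ induces a topological embedding of each set $\{\xi\in\Lambda:\hh(\xi)\le t\}$ modulo classes. For $\xi\in\Lambda$, a neighborhood $V$ of $\Psi(\xi)$ and all large $t$,
\[
\nu\{\eta\in\Lambda:\ \langle\eta,\xi\rangle\ge t,\ \Psi(\eta)\notin V\}\le C\exp(-ce^{\kappa t}).
\]
\end{cor}

Problem \ref{prob} asks whether \eqref{eq:exp} can be dropped. In general, $\kappa$ cannot even be replaced by an arbitrary constant.

\begin{thm}\label{thm:example}
There are a five-generator $C'(1/6)$ group $G$, with a contracting element in its Cayley graph $X$, a symmetric irreducible measure $\mu$ on the generators and their inverses, and a constant $\kappa'$, such that the following hold for $\nu$-almost every $\xi\in\Lambda$.
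\begin{enumerate}
\item There are $g_n\in G$ with $g_n\to\xi$ in $\overline X$ and $|g_n|\le e^{\kappa'\langle g_n,\xi\rangle}$ which stay outside a neighborhood of $\Psi(\xi)$.
\item Every conull subset of $\Lambda$ contains a sequence $\eta_n\to\xi$ with $\Psi(\eta_n)\not\to\Psi(\xi)$.
\end{enumerate}
In particular, the points of $\partial_hX$ at which the identity extends continuously form a null set.
\end{thm}

For right-angled Coxeter groups, \cite[Theorem 1.8]{LY} gives a continuous extension when some vertex of the defining graph lies in no induced square, that is, when there is a Morse hyperplane. We remove this assumption for a natural class of measures. Call $\mu$ \emph{monotone} if $\mu(g)\ge\mu(h)$ whenever $e\ne g\le h$ in the Bruhat order. Every nearest neighbor measure is monotone, and so is the uniform measure on any ball.

\begin{thm}\label{thm:racg}
Let $G$ be a right-angled Coxeter group whose defining graph has at least three vertices and is not a join. Let $X$ be its Cayley graph, and let $\mu$ be finitely supported, irreducible and monotone. There is an invariant conull subset $\Lambda'\subset\Lambda$ of the Roller boundary such that $\Psi:G\cup\Lambda'\to G\cup\partial^m_{\mathcal M}G$ is a homeomorphism onto its image.
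\end{thm}

\begin{rem}
A right-angled Artin group has the same Cayley graph as the Coxeter group obtained by doubling each vertex \cite{DJ}. Hence Theorem \ref{thm:racg} covers simple random walk on every irreducible non-cyclic right-angled Artin group. When the defining graph is connected, there is no Morse hyperplane and the group is not relatively hyperbolic.
\end{rem}

\begin{rem}
The group in Theorem \ref{thm:example} is infinitely presented. We do not know whether such an example can be finitely presented or CAT(0), nor whether monotonicity can be dropped from Theorem \ref{thm:racg}.
\end{rem}

\subsection{Ancona inequalities}
Theorem \ref{thm:main} rests on an inequality with an explicit defect. It makes no assumption on the distribution of contracting segments.

\begin{thm}[Theorem \ref{thm:ancona}]
Let $\mu$ be irreducible with superexponential moment, and let $D>0$. There are $L,C>0$ and $\lambda\in(0,1)$ with the following property. Suppose a geodesic from $x\in G$ to $y\in G$ contains disjoint $D$-contracting segments of length $L$, with successive midpoints $z_1,\dots,z_n$. Put $z_0=x$ and $z_{n+1}=y$. If $z\in G$ is an orbit point nearest to $z_j$, where $1\le j\le n$, then
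\[
\Gr(x,y)\le\exp\Bigl(C+C\sum_{i=0}^n\lambda^{|i-j|}d(z_i,z_{i+1})\Bigr)\,\Gr(x,z)\,\Gr(z,y).
\]
\end{thm}

The good points of \cite[Section 8]{LY} and the linear progress points of Mathieu and Sisto \cite{MS} require linear progress away from $z$. The inequality above stays uniform even when the gaps grow at a small exponential rate.

\subsection{On the proofs}
Long trajectories have exponentially small weight; this estimate also underlies \cite{GGPY,MS,LY}. A union bound then shows that a typical trajectory from $x$ to $y$ looks like a quasi-geodesic from $z$. Crossing a contracting segment at distance $r$ takes time at least $r$. So such a trajectory can avoid $z$ only by spiralling outward exponentially fast.

For Theorem \ref{thm:example} we build a group with such a spiral along every word, and a walk that prefers the spirals. The idea was suggested by the examples of Arzhantseva, Cashen, Gruber and Hume \cite{ACGH} and of Rafi and Verberne \cite{RV}, in which Morse axes fail to be strongly contracting for suitable generating sets.

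In Coxeter groups the spirals are excluded because the Green function decreases along geodesics. This comes from the reflection argument of White \cite{Wh}; see also Lyons and White \cite{LW}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} constructs $\Lambda$ and $\hh$. Sections \ref{sec:ancona} and \ref{sec:map} prove Theorem \ref{thm:main}. Sections \ref{sec:sc} and \ref{sec:fail} prove Theorem \ref{thm:example}, and Section \ref{sec:racg} proves Theorem \ref{thm:racg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Fix $r_0$ such that every $z\in X$ is within $r_0$ of some $\hat z\in G$. When $z\in X$ appears in a Green function or a Martin kernel, it stands for $\hat z$. A ball of radius $r$ contains at most $Ce^{Cr}$ elements of $G$.

The letter $C$ denotes a constant which may change from line to line, and $\asymp$ means equality up to such a factor. These constants depend only on the action, on $\mu$, and on the parameters $\delta,\tau$ chosen below.

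\subsection{Random walks on groups}
Let $\mu$ be irreducible with superexponential moment. A \emph{trajectory} $(g_0,\dots,g_n)$ has \emph{weight} $\prod\mu(g_{i-1}^{-1}g_i)$ and \emph{length} $\sum d(g_{i-1},g_i)$. Write $\wt(\mathcal A)$ for the total weight of a set $\mathcal A$ of trajectories. Thus $\Gr(x,y)$ is the total weight of the trajectories from $x$ to $y$.

Stopping the walk at its first visit to $z$ gives
\begin{equation}\label{eq:super}
\Gr(x,z)\Gr(z,y)\le\Gr(e,e)\Gr(x,y),\qquad \Gr(x,z)h(z)\le\Gr(e,e)h(x)
\end{equation}
for every harmonic $h\ge0$. Irreducibility gives $\Gr(x,y)\ge C^{-1}e^{-Cd(x,y)}$. The \emph{Harnack inequality} follows: moving an argument of $\Gr$ by a distance $r$ changes its value by a factor of at most $Ce^{Cr}$. By dominated convergence, $K_\zeta$ is harmonic for every $\zeta\in\partial_{\mathcal M}G$.

Replacing $\mu$ by its average with the point mass at $e$ only doubles $\Gr$. We may therefore assume $\mu(e)\ge1/2$ whenever convenient.

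\begin{lem}\label{lem:weights}
\begin{enumerate}
\item Let $\mu(e)>0$. There is $\epsilon>0$ such that the trajectories from $x$ to $y$ of length at least $\ell$ have total weight at most $Ce^{-\epsilon\ell}$. In particular $\Gr(x,y)\le Ce^{-\epsilon d(x,y)}$.
\item Let $\mathcal A$ be a set of trajectories from $u$ to $v$. The trajectories from $x$ to $y$ which contain a member of $\mathcal A$ have total weight at most
\[
\Gr(e,e)^2\,\frac{\wt(\mathcal A)}{\Gr(u,v)}\,\Gr(x,y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $G$ is non-amenable. By Kesten's theorem \cite{Kes}, applied to $\check\mu*\mu$ with $\check\mu(g)=\mu(g^{-1})$, convolution by $\mu$ has norm less than $1$ on $\ell^2(G)$. For small $\epsilon$ the same holds for $\mu(g)e^{\epsilon|g|}$, which is close to $\mu$ in $\ell^1$. The Green function of this new measure is therefore bounded, which gives (1).

(2) The weight is at most $\Gr(x,u)\wt(\mathcal A)\Gr(v,y)$. Apply \eqref{eq:super} twice.
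\end{proof}

\subsection{Contracting segments and gates}
A closed set $Z$ is \emph{$D$-contracting} if the nearest point projections of $u$ and $v$ to $Z$ together have diameter at most $D$ whenever $d(u,v)\le d(u,Z)$. An element $f$ is \emph{contracting} if $n\mapsto f^no$ is a quasi-geodesic with contracting image.

We use three standard facts; see \cite{Y14} and \cite[Section 2.2]{LY}. First, for given $r$, the geodesics with endpoints within $r$ of $\langle f\rangle o$ are uniformly contracting. Second, the subsegments of a $D$-contracting geodesic are uniformly contracting. Third, there is $E=E(D)$ such that, if $\bar u,\bar v$ are nearest points to $u,v$ on such a subsegment, then
\begin{equation}\label{eq:formula}
d(\bar u,\bar v)\ge E\quad\Longrightarrow\quad d(u,v)\ge d(u,\bar u)+d(\bar u,\bar v)+d(\bar v,v)-E.
\end{equation}

We restate this in a form that passes to horofunctions. Let $\delta\ge r_0$ be a positive integer. For a geodesic segment $p:[-3\delta,3\delta]\to X$ and $y\in\overline X$, put
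\[
\phi_p(y)=\tfrac12\bigl(b_y(p(-3\delta))-b_y(p(3\delta))\bigr)\in[-3\delta,3\delta].
\]
This function is continuous on $\overline X$ and $1$-Lipschitz on $X$, and $\phi_p(p(s))=s$.

\begin{defn}
The segment $p$ is a \emph{gate}, with \emph{center} $p(0)$, if
\begin{equation}\label{eq:gate}
d(u,p(s))+d(p(s),v)\le d(u,v)+\delta
\end{equation}
for all $u,v\in X$ with $\phi_p(v)-\phi_p(u)>\delta$ and all $s\in[\phi_p(u),\phi_p(v)]$. A gate \emph{separates} two points of $\overline X$ if their values under $\phi_p$ differ by more than $\delta$ and $0$ lies in the closed interval between them.
\end{defn}

A limit of gates is a gate. If a gate with center $z$ separates $u\in X$ and $y\in\overline X$, then \eqref{eq:gate} gives, after passing to a limit,
\begin{equation}\label{eq:sep}
d(u,z)-\delta\le b_y(u)-b_y(z)\le d(u,z).
\end{equation}

A \emph{chain} is a finite or infinite sequence of gates $p_1,p_2,\dots$ with disjoint interiors, lying in this order on one geodesic and oriented by it. We write $z_i$ for the center of $p_i$, and $\phi_i=\phi_{p_i}$.

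\begin{lem}\label{lem:gates}
\begin{enumerate}
\item If $\delta\ge2E(D)$, then every subsegment of length $6\delta$ of a $D$-contracting geodesic is a gate.
\item In a chain, if $i<j$ and $y\in\overline X$, then $\phi_i(y)\ge2\delta$ or $\phi_j(y)\le-2\delta$.
\item If $p$ is a gate, $\phi_p(u)\le-2\delta$ and $\phi_p(v)\ge2\delta$, then every geodesic from $u$ to $v$ passes within $\delta$ of $p(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\bar u=p(\alpha)$ and $\bar v=p(\beta)$. By \eqref{eq:formula}, $d(u,q)\ge d(u,\bar u)+d(\bar u,q)-E$ for all $q\in p$. Hence $|\phi_p(u)-\alpha|\le E/2$, and likewise for $v$. If $\phi_p(v)-\phi_p(u)>\delta$, then $\beta-\alpha\ge E$ and $s\in[\alpha-E/2,\beta+E/2]$. So \eqref{eq:formula} gives \eqref{eq:gate} with error $2E$.

(2) By continuity we may assume $y\in X$. Let $u$ and $v$ be the initial and terminal points of $p_i$, and let $q$ be the initial point of $p_j$. Note that $\phi_j(u)=-3\delta$. If $\phi_j(y)>-2\delta$, then \eqref{eq:gate} with $s=-3\delta$ gives
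\[
d(u,y)\ge d(u,q)+d(q,y)-\delta\ge d(v,y)+5\delta .
\]
Thus $\phi_i(y)\ge2\delta$.

(3) Choose $m$ on the geodesic with $\phi_p(m)=0$, and add the inequalities \eqref{eq:gate} for $(u,m)$ and $(m,v)$ with $s=0$.
\end{proof}

\begin{lem}\label{lem:chains}
Let $(p_i)$ be an infinite chain, $u\in X$ and $y\in\overline X$.
\begin{enumerate}
\item If $i>d(u,z_1)+1$, then $\phi_i(u)\le-2\delta$.
\item If $\phi_i(y)\ge0$ and $\phi_i(u),\phi_i(o)\le-2\delta$, then $|b_y(u)-b_{z_i}(u)|\le\delta$ and $b_y(z_i)\le\delta-|z_i|$.
\item The points at which all $\phi_i$ are nonnegative form a single class $[\xi]$, called the \emph{end} of the chain. If $\phi_i(o)\le-2\delta$, then
\[
\phi_i(y)\ge0\ \Rightarrow\ \langle y,\xi\rangle\ge|z_i|-\delta,
\qquad
\phi_i(y)\le0\ \Rightarrow\ \langle y,\xi\rangle\le|z_{i+1}|+\delta .
\]
\end{enumerate}
In particular, a sequence $y_n$ accumulates only in $[\xi]$ if and only if $\langle y_n,\xi\rangle\to\infty$.
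\end{lem}

\begin{proof}
(1) If $i\ge2$ and $\phi_i(u)>-2\delta$, then \eqref{eq:gate} for $(z_1,u)$ with $s=-3\delta$ gives $d(z_1,u)\ge6\delta(i-1)-4\delta\ge i$.

(2) Apply \eqref{eq:sep} to $u$ and to $o$.

(3) The set in question contains the accumulation points of $(z_i)$, and it lies in $\partial_hX$ by (1). Let $\xi$ be one of its points. By (1) and (2) the set is contained in $[\xi]$, and the first implication holds.

Suppose $\phi_i(y)\le0$. By Lemma \ref{lem:gates}(2), $\phi_{i+1}(y)\le-2\delta$ and $\phi_{i+1}(\xi)\ge2\delta$. So $p_{i+1}$ separates any $u\in X$ from $y$ or from $\xi$. By \eqref{eq:sep} and the Lipschitz property of horofunctions,
\[
b_y(u)+b_\xi(u)\ge b_y(z_{i+1})+b_\xi(z_{i+1})-\delta\ge-2|z_{i+1}|-\delta .
\]
This proves the second implication, for every $i$. Each $\eta\in[\xi]$ has $\langle\eta,\xi\rangle=\infty$, so it belongs to the set. The last assertion follows from the two implications, because $\phi_i\ge2\delta$ on $[\xi]$.
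\end{proof}

\subsection{Patterson--Sullivan measures and genericity}
Let $\omega$ be the growth rate of the orbit. The measure $\nu$ is a probability measure on the accumulation points of $Go$, with $dg_*\nu/d\nu(\xi)=e^{-\omega b_\xi(g)}$; see \cite{Y22}. Since this density has integral $1$,
\begin{equation}\label{eq:shadow}
\nu\{\xi: b_\xi(g)\le-t\}\le e^{-\omega t}.
\end{equation}
Every $\xi\in\partial_hX$ has a \emph{gradient ray}, that is, a geodesic ray $\gamma$ from $o$ with $b_\xi(\gamma(t))=-t$. An infinite chain on $\gamma$ has end $[\xi]$.

A geodesic has an \emph{$(r,h)$-barrier} if it passes within $r$ of both $g$ and $gh$ for some $g\in G$. We use the following theorem of Yang, and fix the constant $r$ that it provides.

\begin{thm}[{\cite[Theorem C and the remark after it]{Y19}}]\label{thm:yang}
There is $r>0$ with the following property. For each $h\in G$, let $\mathcal F_h$ be the set of $g$ such that some geodesic from $B(o,r_0)$ to $B(go,r_0)$ has no $(r,h)$-barrier. Then $\mathcal F_h$ has growth rate less than $\omega$.
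\end{thm}

The next counting argument is a variant of those in \cite{GY} and \cite[Section 7]{LY}.

\begin{lem}\label{lem:generic}
For each $h\in G$ there are $T,c>0$ with the following property. For every $n$, outside a set of measure at most $Ce^{-cn}$, every gradient ray $\gamma$ of $\xi$ has an $(r,h)$-barrier in at least half of the segments $\gamma[(i-1)T,iT]$, $1\le i\le n$.

In particular, the gradient rays of almost every $\xi$ have $(r,h)$-barriers arbitrarily far out.
\end{lem}

\begin{proof}
There is $\sigma>0$ such that, for large $T$, the ball of radius $T+2r_0$ about $o$ has at most $e^{(\omega+\sigma)T}$ elements, of which at most $e^{(\omega-5\sigma)T}$ lie in $\mathcal F_h$. Fix such a $T$ with $e^{\sigma T}\ge2$.

If the conclusion fails for $\gamma$, then $\gamma(nT)$ is within $r_0$ of a product $g$ of $n$ elements of this ball, at least half of them in $\mathcal F_h$. There are at most $2^ne^{(\omega-2\sigma)Tn}\le e^{(\omega-\sigma)Tn}$ such products. Since $b_\xi(g)\le r_0-nT$, the bound follows from \eqref{eq:shadow}. The last assertion follows by the Borel--Cantelli lemma.
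\end{proof}

Fix a contracting element $f$. By Lemma \ref{lem:gates}(1), we may fix $\delta$ so large that every segment of length $6\delta$, on a geodesic with endpoints within $r$ of $\langle f\rangle o$, is a gate.

\begin{defn}
Let $\tau\ge6\delta$. The \emph{height} $\hh(\xi)$ of $\xi\in\partial_hX$ is the infimum of the $M\ge1$ for which $[\xi]$ is the end of a chain with
\begin{equation}\label{eq:height}
|z_i|\le M+\tau i\qquad(i\ge1).
\end{equation}
Let $\Lambda$ be the set of points of finite height.
\end{defn}

\begin{prop}\label{prop:height}
The set $\Lambda$ is $G$-invariant, the infimum is attained on $\Lambda$, and the sublevel sets of $\hh$ are compact. If $\tau$ is large, then $\nu(\hh>t)\le Ce^{-ct}$ for some $c>0$.
\end{prop}

\begin{proof}
We have $\hh(g\xi)\le\hh(\xi)+|g|$, which gives invariance. Suppose $\xi_n\to\xi$, and $[\xi_n]$ is the end of a chain satisfying \eqref{eq:height} with constant $M+1/n$. By the Arzel\`a--Ascoli theorem, these chains subconverge to a chain satisfying \eqref{eq:height} with constant $M$. For this chain $\phi_i(\xi)\ge0$ for all $i$. This gives attainment and compactness.

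Let $h$ be a power of $f$ with $|h|>6\delta+2r$. A geodesic with an $(r,h)$-barrier then contains a gate. Suppose the conclusion of Lemma \ref{lem:generic} holds for $\xi$ and all $n\ge n_0$. Choosing one gate in each segment with a barrier gives a chain with $|z_i|\le T\max(n_0,2i)$. So $\hh(\xi)\le1+Tn_0$ if $\tau\ge2T$, and the tail bound follows.
\end{proof}

We fix such a $\tau$ from now on. Neither $\Lambda$ nor $\hh$ depends on $\mu$.

\section{Ancona inequality (I) along a chain of gates}\label{sec:ancona}

In this section we assume $\mu(e)>0$. The \emph{path} of a trajectory is obtained by joining its consecutive points by geodesics. We parametrize it by arc length.

\begin{lem}\label{lem:straight}
There is $Q\ge2$ such that, for all $x,y\in G$ and $z\in X$, at least half of the weight $\Gr(x,y)$ comes from trajectories whose path $\alpha$ satisfies
\begin{equation}\label{eq:straight}
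t-s\le Q\bigl(d(\alpha(s),z)+d(\alpha(t),z)+1\bigr)\qquad\text{for all }s\le t,
\end{equation}
and which have a point within $Q(d(\alpha,z)+1)$ of $z$.
\end{lem}

\begin{proof}
Write $\|u\|=d(u,z)$, and let $R$ be large. We discard a trajectory if, for some $u,v\in G$, it contains one of the following:
\begin{enumerate}
\item[(a)] a sub-trajectory from $u$ to $v$ of length more than $R(\|u\|+\|v\|+1)$;
\item[(b)] a single step from $u$ to $v$ with $d(u,v)>\frac12(\|u\|+\|v\|)+R$.
\end{enumerate}
By Lemma \ref{lem:weights}, for given $u,v$ the proportion of weight discarded by (a) is at most
\[
Ce^{C(\|u\|+\|v\|)}e^{-\epsilon R(\|u\|+\|v\|+1)}.
\]
For any $A>0$, the proportion discarded by (b) is at most
\[
Ce^{Cd(u,v)}\mu(u^{-1}v)\le C_Ae^{-Ad(u,v)}\le C_Ae^{-A(\|u\|+\|v\|)/2}e^{-AR}.
\]
Balls grow at most exponentially. So we can choose $A$, and then $R$, such that these bounds sum to at most $1/2$ over all pairs $(u,v)$.

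Consider a remaining trajectory, and a point $m$ on the geodesic that fills a step $(u,v)$. Since $\|u\|+\|v\|\le2\|m\|+d(u,v)$ and (b) does not occur, $d(u,v)\le2\|m\|+2R$. Hence $\|u\|,\|v\|\le3\|m\|+2R$. This gives the last assertion. To get \eqref{eq:straight}, extend $[s,t]$ to whole steps and use that (a) does not occur.
\end{proof}

\begin{thm}\label{thm:ancona}
Let $\lambda=1-1/Q$. Let $p_1,\dots,p_n$ be a chain, and let $x,y\in G$ satisfy $\phi_1(x)\le0\le\phi_n(y)$. Put $z_0=x$ and $z_{n+1}=y$. For $1\le j\le n$,
\[
\Gr(x,y)\le e^{C(1+\Theta)}\,\Gr(x,z_j)\,\Gr(z_j,y),\qquad\text{where }\ \Theta=\sum_{i=0}^n\lambda^{|i-j|}d(z_i,z_{i+1}).
\]
\end{thm}

\begin{proof}
Let $\alpha:[0,\ell]\to X$ be a path from $x$ to $y$ which satisfies \eqref{eq:straight} with $z=z_j$. We show that $d(\alpha,z_j)\le C(1+\Theta)$.

By Lemma \ref{lem:gates}(2), $\phi_i(x)\le0\le\phi_i(y)$ for all $i$. Let $t_i$ be the first time at which $\phi_i$ vanishes on $\alpha$. Put $u_i=\alpha(t_i)$ and $\rho_i=d(u_i,z_i)$. The same lemma gives $\phi_i(u_{i+1})\ge2\delta$ and $\phi_{i+1}(u_i)\le-2\delta$. Hence $t_i<t_{i+1}$, and both $p_i$ and $p_{i+1}$ separate $u_i$ and $u_{i+1}$. Since $d(z_i,u_{i+1})\ge2\delta$ and $d(u_i,z_{i+1})\ge2\delta$, inequality \eqref{eq:gate} yields
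\begin{equation}\label{eq:cost}
t_{i+1}-t_i\ge\max(\rho_i,\rho_{i+1})\qquad(1\le i<n).
\end{equation}

For $i\le0$ put $t_i=0$, $z_i=u_i=x$ and $\rho_i=0$. For $i>n$ put $t_i=\ell$, $z_i=u_i=y$ and $\rho_i=0$. For $k\ge0$ let
\[
L_k=t_{j+k}-t_{j-k},\qquad D_k=d(z_{j-k},z_j)+d(z_j,z_{j+k}).
\]
By \eqref{eq:cost}, $\rho_{j-k}+\rho_{j+k}\le L_k-L_{k-1}$ for $k\ge1$. So \eqref{eq:straight} gives $L_k\le Q(L_k-L_{k-1}+D_k+1)$, that is,
\[
L_{k-1}\le\lambda L_k+D_k+1 .
\]
The sequence $L_k$ is bounded by $\ell$. Iterating, we obtain
\[
d(u_{j+1},z_j)\le D_1+L_1\le D_1+\sum_{k\ge2}\lambda^{k-2}(D_k+1)\le C(1+\Theta).
\]
The last step uses $D_k\le\sum_{j-k\le i<j+k}d(z_i,z_{i+1})$.

By Lemma \ref{lem:straight}, half of the weight $\Gr(x,y)$ therefore comes from trajectories that visit a ball $B$ of radius $C(1+\Theta)$ about $z_j$. So $\Gr(x,y)\le2\sum_{u\in B\cap G}\Gr(x,u)\Gr(u,y)$. The Harnack inequality and the growth bound for balls finish the proof.
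\end{proof}

\section{Application (I): convergence in exponential neighborhoods}\label{sec:map}

Fix $\xi\in\Lambda$, and a chain $(p_i)$ with end $[\xi]$ which satisfies \eqref{eq:height} with $M=\hh(\xi)$. The constants $C$ do not depend on $\xi$ or on $M$.

\subsection{Good gates}
Put $\Theta_j=\sum_{i\ge1}\lambda^{|i-j|}d(z_i,z_{i+1})$.

\begin{lem}\label{lem:good}
There is $B=B(\lambda,\tau)$ such that, for every integer $n\ge M$, some $j\in[n,2n)$ satisfies $\Theta_j\le B$.
\end{lem}

\begin{proof}
The centers lie in order on a geodesic. So \eqref{eq:height} gives
\[
\sum_{j=n}^{2n-1}\Theta_j\le\frac{2}{1-\lambda}\Bigl(d(z_1,z_{2n})+\sum_{i\ge2n}\lambda^{i-2n}d(z_i,z_{i+1})\Bigr)\le C(M+\tau n).\qedhere
\]
\end{proof}

Call $j$ \emph{good} if $\Theta_j\le B$. Say that $x\in G$ is \emph{far behind} $z_j$ if
\[
\phi_a(x)\le0\quad\text{and}\quad\lambda^{j-a}d(x,z_a)\le1\qquad\text{for some }a\le j.
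\]
Say that $y\in G$ is \emph{far ahead} of $z_j$ if $\phi_l(y)\ge0$ and $\lambda^{l-j}d(y,z_l)\le1$ for some $l\ge j$.

By Lemma \ref{lem:chains}(1) and \eqref{eq:height}, any $x$ is far behind $z_j$ once $j\ge C(|x|+M)$. For fixed $j$, the element $\hat z_k$ is far ahead of $z_j$ for all large $k$; take $l=k-1$ and recall that $\delta\ge r_0$.

Suppose that $j$ is good, that $x$ and $e$ are far behind $z_j$, and that $y$ is far ahead of $z_j$. Theorem \ref{thm:ancona} applies to the pairs $(x,y)$ and $(e,y)$, with the corresponding chains $p_a,\dots,p_l$ and with $\Theta\le B+2$. Together with \eqref{eq:super}, it gives
\begin{equation}\label{eq:kernel}
K_y(x)\asymp K_{z_j}(x),\qquad K_y(z_j)\asymp\Gr(e,z_j)^{-1}.
\end{equation}
Choose an infinite set $\mathcal J$ of good indices along which $\hat z_j$ converges to a point $\zeta\in\partial_{\mathcal M}G$. Passing to the limit, \eqref{eq:kernel} also holds with $y=\zeta$.

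The next argument is the classical one, going back to \cite{Anc}; compare \cite[Lemma 4.1]{CDG}.

\begin{lem}
The point $\zeta$ is minimal.
\end{lem}

\begin{proof}
Let $h\ge0$ be harmonic. By \eqref{eq:super} and \eqref{eq:kernel}, $Ch(x)\ge K_{z_j}(x)h(z_j)/K_\zeta(z_j)$ for large good $j$. Hence
\[
C\inf_G\frac{h}{K_\zeta}\ge\limsup_{j\in\mathcal J}\frac{h(z_j)}{K_\zeta(z_j)}.
\]
Now let $0\le h\le K_\zeta$, and let $\alpha$ and $\beta$ be the infimum and the supremum of $h/K_\zeta$. Apply the inequality to $h-\alpha K_\zeta$ and to $\beta K_\zeta-h$. It shows that $h(z_j)/K_\zeta(z_j)$ tends both to $\alpha$ and to $\beta$ along $\mathcal J$. So $\alpha=\beta$.
\end{proof}

\subsection{The partial boundary map}
Put $\kappa=\log(1/\lambda)/(4\tau)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $y_n$ be as in the statement. Then $T_n=\langle y_n,\xi\rangle$ tends to infinity. When $T_n$ is finite, put $l_n=\lfloor T_n/(2\tau)\rfloor$. For large $n$ we have $|z_{l_n+2}|+\delta<T_n$. Lemmas \ref{lem:chains}(3) and \ref{lem:gates}(2), and the choice of $\kappa$, then give
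\begin{equation}\label{eq:ahead}
\phi_{l_n}(y_n)\ge2\delta,\qquad |z_{l_n}|\le T_n,\qquad \lambda^{l_n}e^{\kappa T_n}\to0 .
\end{equation}
It suffices to treat sequences in $G$ and sequences in $\Lambda$ separately.

\textbf{Case 1: $y_n\in G$.} By \eqref{eq:exp} and \eqref{eq:ahead}, $y_n$ is far ahead of any fixed $z_j$ for large $n$. Let $\zeta'$ be an accumulation point of $(y_n)$ in the Martin boundary. By \eqref{eq:kernel}, $K_{\zeta'}(x)\asymp K_{z_j}(x)$ for each $x$ and all large $j\in\mathcal J$. Thus $K_{\zeta'}\asymp K_\zeta$, and minimality gives $\zeta'=\zeta$.

Case 1 applies to the orbit points along a gradient ray of any point of $[\xi]$. So $\zeta$ depends only on $[\xi]$, and we define $\Psi(\xi)=\zeta$. Case 1 also shows that the whole sequence $\hat z_i$ converges to $\Psi(\xi)$. Since $G$ maps chains to chains, $\Psi$ is equivariant.

\textbf{Case 2: $y_n\in\Lambda$.} If $T_n=\infty$, then $\Psi(y_n)=\Psi(\xi)$, so we assume $T_n<\infty$. Fix $x\in G$ and let $n$ be large. Take a chain $(p'_i)$ with end $[y_n]$ which realizes the height of $y_n$. By Lemmas \ref{lem:good} and \ref{lem:chains}(1), it has a good index $k\le Ce^{\kappa T_n}$ with two properties:
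\begin{itemize}
\item $x$ and $e$ are far behind $z'_k$;
\item $\phi'_k\le-2\delta$ at $o$ and at both endpoints of $p_{l_n}$.
\end{itemize}
The first property gives $K_{\Psi(y_n)}(x)\asymp K_{z'_k}(x)$. The second, with Lemma \ref{lem:chains}(2) and \eqref{eq:ahead}, gives $\phi_{l_n}(z'_k)\ge\delta\ge r_0$. Also $|z'_k|\le Ce^{\kappa T_n}$. So $\hat z'_k$ is far ahead of any fixed $z_j$ when $n$ is large.

Hence $K_{\Psi(y_n)}(x)\asymp K_{z_j}(x)$ for each large $j\in\mathcal J$ and all sufficiently large $n$. We conclude as in Case 1.
\end{proof}

The following estimate gives injectivity, and it is used again in Section \ref{sec:fail}.

\begin{lem}\label{lem:decay}
If $x\in G$ and $\phi_a(x)\le0$, then
\[
\log K_{\Psi(\xi)}(x)\le C\bigl(a+M+\log(1+|x|)\bigr)-\epsilon|x| .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:good}, there is a good index $j\le C(a+M+\log(1+|x|))$ such that $x$ and $e$ are far behind $z_j$. Then
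\[
K_{\Psi(\xi)}(x)\asymp\Gr(x,z_j)/\Gr(e,z_j)\le Ce^{C|z_j|-\epsilon|x|},
\]
and $|z_j|\le M+\tau j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We saw that $\Psi$ is constant on classes. Let $\eta\in\Lambda\setminus[\xi]$, and let $z'_k$ be the centers of a chain that realizes its height. By Lemmas \ref{lem:chains}(3) and \ref{lem:gates}(2), $\phi_a(\eta)\le-2\delta$ for some $a$. By Lemma \ref{lem:chains}(2), $\phi_a(\hat z'_k)\le0$ for large $k$. So $K_{\Psi(\xi)}(z'_k)\to0$ by Lemma \ref{lem:decay}. On the other hand, $K_{\Psi(\eta)}(z'_k)\to\infty$ along good indices, by \eqref{eq:kernel}. Thus $\Psi(\eta)\ne\Psi(\xi)$.
\end{proof}

Together with Proposition \ref{prop:height}, this proves Theorem \ref{thm:main}.

\begin{rem}\label{rem:compare}
The rays in \cite{LY} spend a fixed positive proportion of their length in $D$-contracting segments of length at least $L$, where $L$ may be taken as large as one likes. Take $\delta\ge2E(D)$, $L\ge6\delta$ and $\tau$ large. Then these rays carry chains satisfying \eqref{eq:height}, with $M$ bounded on each stratum of the direct limit in \cite[Section 9.3]{LY}.

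Next, let $\gamma$ be a ray carrying our chain, and let $\gamma(s)$ be a nearest point to $y$. By \eqref{eq:gate}, $\phi_i(y)>0$ for every gate that ends before $\gamma(s)$. Hence $\langle y,\xi\rangle\ge s/\tau$ for large $s$. So Martin kernels converge as $s\to\infty$ throughout the region $d(y,\gamma)\le e^{\kappa s/(2\tau)}$. Thus Theorem \ref{thm:main} contains Theorem \ref{thm:LY}.
\end{rem}

\section{Ancona inequality (II) in a small cancellation group}\label{sec:sc}

\subsection{The group}
Let $S=\{\sa,\sbb,\scc,\sd,\sff\}$. Let $t_0,\dots,t_9$ be the reduced forms of the ten words $\sff s\sff^{-1}$ with $s\in S^{\pm1}$. Each begins and ends with $\sff^{\pm1}$, and the list includes $\sff$ and $\sff^{-1}$.

Put $N=10^4$. For $m\ge1$ define the \emph{spoke} $U_m$ and the \emph{rim} $R_m$ by
\[
U_m=\prod_{i=Nm}^{Nm+N-1}\scc\,\sd^{\,i},\qquad R_m=\prod_{i=Nm}^{Nm+N-1}\sa\,\sbb^{100i+99}.
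\]
The length $u_m$ of $U_m$ satisfies $N^2m\le u_m\le2N^2m$, and $R_m$ has length $100u_m$. Define
\begin{equation}\label{eq:group}
G=\bigl\langle\,S\ \bigm|\ U_jR_m=t_kU_m\quad(m=10j+k,\ j\ge1,\ 0\le k\le9)\,\bigr\rangle .
\end{equation}
Let $X$ be its Cayley graph, with $o=e$.

The relator $w_m=U_jR_mU_m^{-1}t_k^{-1}$ is cyclically reduced. We call $U_m$ its \emph{top} and $U_j$ its \emph{bottom}. Since $u_j\le u_m/5$, the length of $w_m$ lies between $101u_m$ and $102u_m$.

Call the subwords $\scc\sd^i\scc$ of spokes and $\sa\sbb^i\sa$ of rims, and their inverses, \emph{markers}. A marker determines the spoke or rim containing it, and its position there. Each rim occurs in at most one relator, so no piece contains a rim marker. A subword of $R_m$ without a marker has length at most $200N(m+1)$, and a piece of $w_m$ meets $R_m$ in at most two such subwords. Hence every piece of $w_m$ has length at most
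\[
\tfrac65u_m+3+400N(m+1)<2u_m .
\]
In particular, the presentation satisfies $C'(1/6)$.

\begin{lem}\label{lem:cycle}
In every simple cycle of $X$, at least $4/5$ of the edges are labelled by $\sa$ or $\sbb$, and at least $1/200$ of the edges are labelled by $\scc$ or $\sd$.
\end{lem}

\begin{proof}
Fill the cycle with a reduced van Kampen diagram. It is a disc, because the cycle is simple. Let a face $\Pi$ be labelled by $w_{m(\Pi)}^{\pm1}$, and put $\Sigma=\sum_\Pi u_{m(\Pi)}$. The cycle has length at most $102\Sigma$.

By Greendlinger's lemma \cite[Section V.4]{LS}, a reduced $C'(1/6)$ diagram with at least one face has a face bounded by an outer arc and at most three pieces. Remove such faces one at a time, and say that each face \emph{owns} these pieces. Every interior edge lies in an owned piece, so there are at most $6\Sigma$ interior edges. Each of them is counted twice on the boundaries of faces. Therefore at least $100\Sigma-12\Sigma$ rim edges lie on the cycle. This proves the first assertion.

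The tops have $\Sigma$ edges in total, counted with multiplicity. Let $\sigma$ be the intersection of the top of a face $\Pi$ with an owned piece, and let $\Pi'$ be the face on the other side. Since the piece does not contain the rim of $\Pi$, the set $\sigma$ is a segment.

Suppose $\sigma$ contains a marker. Then $\sigma$ lies, in the same position, in a copy of $U_{m(\Pi)}$ on the boundary of $\Pi'$. If this copy were the top of $\Pi'$, the two faces would cancel. So it is the bottom of $\Pi'$. Such segments account for at most $\Sigma/5$ edges.

Suppose $\sigma$ contains no marker. Then its label is a word in $\scc,\sd$ with at most one letter $\scc^{\pm1}$, and it occurs in both relators. Its length is thus at most $2N(m+1)\le3u_m/N$, where $m$ is the index of the owner. Each owned piece gives at most two such segments, so they account for at most $18\Sigma/N$ edges.

Hence at least $(1-\frac15-\frac{18}N)\Sigma\ge\frac34\Sigma$ edges of tops lie on the cycle. This proves the second assertion.
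\end{proof}

\begin{cor}\label{cor:geometry}
\begin{enumerate}
\item The elements $\sa,\sbb,\sff$ freely generate a free group.
\item Every reduced word in $\scc,\sd,\sff$ labels a geodesic.
\item The element $\sff$ is contracting.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:cycle}, reduced words in either triple of letters label embedded paths. This gives (1).

Suppose a path as in (2) differs from a geodesic with the same endpoints. Then an arc of each forms a simple cycle. By Lemma \ref{lem:cycle} the geodesic arc is the longer one, which is impossible.

By \cite[Section 1.2]{ACGH}, a geodesic in the Cayley graph of a $C'(1/6)$ presentation is contracting if and only if it shares a bounded number of edges with each relator cycle. Each $w_m$ has at most two letters $\sff^{\pm1}$, which gives (3).
\end{proof}

Thus $G$ and $X$ satisfy our standing assumptions. We define $\Lambda$ using $f=\sff$, so that the segments of length $6\delta$ on the axis of $\sff$ are gates.

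\subsection{The random walk}
Let $0<\beta\le1/32$. Let $\mu$ give mass $\beta$ to each of the \emph{rare} letters $\scc^{\pm1},\sd^{\pm1}$, and mass $(1-4\beta)/6\ge1/7$ to each of $\sa^{\pm1},\sbb^{\pm1},\sff^{\pm1}$.

\begin{prop}\label{prop:cheap}
We have $\Gr\le8$. If $\beta$ is small enough, then
\[
\Gr(x,y)\le2\,\Gr(x,z)\,\Gr(z,y)
\]
whenever $x,z,y$ lie in this order on a path labelled by a reduced word in $\sa,\sbb,\sff$.
\end{prop}

\begin{proof}
Write the Markov operator as $P_0+P_1$, where $P_1$ corresponds to the rare letters. Then $\|P_1\|\le4\beta$. By Corollary \ref{cor:geometry}(1) and Kesten's formula for free groups \cite{Kes}, $\|P_0\|\le\sqrt5/3<3/4$.

The weight of the trajectories between two given points with exactly $k$ rare steps is a matrix coefficient of $(1-P_0)^{-1}(P_1(1-P_0)^{-1})^k$. It is therefore at most $4(16\beta)^k$. So the trajectories with at least $k$ rare steps have weight at most $8(16\beta)^k$. In particular $\Gr\le8$.

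Let $\sigma$ be the given path from $x$ to $y$, and consider a trajectory from $x$ to $y$ that avoids $z$. Let $v$ be its first point on $\sigma$ beyond $z$, and let $u$ be its last point on $\sigma$ before that time. Let $\ell$ be the length of $\sigma$ between $u$ and $v$. After erasing loops, the sub-trajectory from $u$ to $v$ forms a simple cycle with this part of $\sigma$. By Lemma \ref{lem:cycle}, it has at least $\ell/200$ rare steps.

We have $\Gr(u,v)\ge7^{-\ell}$, and there are at most $\ell$ pairs $(u,v)$ for each $\ell$. By Lemma \ref{lem:weights}(2), the proportion of the weight that avoids $z$ is at most
\[
8^3\sum_{\ell\ge2}\ell\,7^\ell(16\beta)^{\ell/200}.
\]
This is at most $1/2$ for small $\beta$. The trajectories through $z$ have weight at most $\Gr(x,z)\Gr(z,y)$.
\end{proof}

We fix such a $\beta$.

\section{Application (II): failure of the continuous extension}\label{sec:fail}

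We keep the group and the measure of Section \ref{sec:sc}.

\subsection{Generic classes are points}
We first check that, almost surely, convergence to a class is convergence to a point.

\begin{lem}\label{lem:exact}
Let $r'\ge1$ and $L_1,L_2>3r'$ be integers. A geodesic from a vertex within $r'$ of $\sff^{-L_1}$ to a vertex within $r'$ of $\sff^{L_2}$ contains $e$.
\end{lem}

\begin{proof}
Suppose it does not. Extend it, by two paths of length at most $r'$, to a path from $\sff^{-L_1}$ to $\sff^{L_2}$. This path also avoids $e$. It has a subpath from $\sff^{-i}$ to $\sff^{j}$, with $i,j\ge1$, which meets the axis of $\sff$ only at its endpoints. Its length $\ell$ satisfies $4(i+j)\le\ell\le i+j+4r'$, where the lower bound comes from Lemma \ref{lem:cycle}.

Hence $i+j<2r'$, so the endpoints of the subpath are not on the two added paths. The subpath is therefore geodesic and $\ell=i+j$, a contradiction.
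\end{proof}

\begin{lem}\label{lem:single}
For $\nu$-almost every $\xi$ we have $[\xi]=\{\xi\}$.
\end{lem}

\begin{proof}
Take an integer $r'\ge\max(r,\delta)+1$, and let $L=3r'+1$. Apply Lemma \ref{lem:generic} to a high power of $\sff$, and then Lemma \ref{lem:exact}. For almost every $\xi$, a gradient ray contains infinitely many disjoint segments $g_n[\sff^{-2L},\sff^{2L}]$. The gates centered at the points $g_n\sff^{\pm L}$ form a chain with end $[\xi]$.

Given $u\in X$, fix $n$ so large that both gates in the $n$-th segment have $\phi\le-2\delta$ at $u$ and at $e$. If $y\in X$ is close enough to some $\eta\in[\xi]$, then both have $\phi(y)\ge2\delta$, by Lemma \ref{lem:gates}(2). By Lemmas \ref{lem:gates}(3) and \ref{lem:exact}, geodesics from $u$ and from $e$ to $y$ contain $g_n$. So $b_\eta(u)=d(u,g_n)-|g_n|$, which does not depend on $\eta$.
\end{proof}

\subsection{A spiral along every ray}

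\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\xi\in\Lambda$ satisfy $[\xi]=\{\xi\}$, and let $(p_i)$ be a chain that realizes its height. Let $e=v_0,v_1,v_2,\dots$ be an edge path which eventually runs along the ray carrying this chain. Below, the terms $O(1)$ do not depend on $n$.

\textbf{Step 1: the spiral.} Every letter $s$ is a product
\[
s=\sff\cdot\sff^{-1}\cdot\sff^{-1}\cdot(\sff s\sff^{-1})\cdot\sff
\]
of five of the words $t_k$. Expanding the edges of our path in this way gives a sequence $t_{k_1},t_{k_2},\dots$. Let $m_l$ be the integer with decimal expansion $1k_1\cdots k_l$, so that $10^l\le m_l<2\cdot10^l$. Put
\[
y_l=t_{k_1}\cdots t_{k_l}\,U_{m_l}.
\]
The relations \eqref{eq:group} say that $y_{l+1}=y_lR_{m_{l+1}}$.

Let $y=y_{l'}\sff^k$ with $l'>l$ and $k\ge0$. Then $y_0,y_l,y$ lie in this order on a path labelled by a positive word in $\sa,\sbb,\sff$. Proposition \ref{prop:cheap} gives $\Gr(y_0,y)\le16\,\Gr(y_l,y)$. With \eqref{eq:super} we obtain
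\begin{equation}\label{eq:lower}
K_{y_{l'}\sff^k}(y_l)\ge c_0:=\Gr(y_0,e)/128\qquad(l'>l,\ k\ge0).
\end{equation}

\textbf{Step 2: position relative to the gates.} By construction,
\[
y_{5n+1}=v_n\,\sff\,U_{m_{5n+1}},\qquad y_{5n+3}=v_n\,\sff^{-1}U_{m_{5n+3}}.
\]
Consider the two rays from $v_n$ which read these words and then $\sff\sff\sff\cdots$. By Corollary \ref{cor:geometry}(2), their union is a geodesic line.

A gate with center $z$ and $d(z,v_n)\ge3\delta$ cannot separate $v_n$ both from a point $u$ of one ray and from a point $u'$ of the other. Indeed, adding the two inequalities \eqref{eq:gate} would give $d(u,z)+d(z,u')\le d(u,u')-4\delta$.

For large $n$, let $i=i(n)$ be the index of the last gate that ends before or at $v_n$. By \eqref{eq:height}, $n/\tau-O(1)\le i\le n+O(1)$. We have $\phi_i(v_n)=3\delta$ and $\phi_{i+2}(v_n)=-3\delta$. The previous paragraph therefore shows the following.
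\begin{itemize}
\item One of the two rays lies in $\{\phi_i>0\}$. Let $g_n\in\{y_{5n+1},y_{5n+3}\}$ be the point on that ray.
\item Some $x_n\in\{y_{5n+1},y_{5n+3}\}$ satisfies $\phi_{i+2}(x_n)<0$.
\end{itemize}

\textbf{Step 3: proof of (1).} We have $|x_n|\ge10^{5n}-n$. So Lemma \ref{lem:decay} gives $K_{\Psi(\xi)}(x_n)\to0$. Fix one term $x$ of this sequence with $K_{\Psi(\xi)}(x)<c_0/2$. By \eqref{eq:lower}, $K_{g_n}(x)\ge c_0$ for all large $n$. Hence $g_n$ stays outside a neighborhood of $\Psi(\xi)$.

By Lemma \ref{lem:chains}(3),
\[
\langle g_n,\xi\rangle\ge|z_{i(n)}|-\delta\ge6n/\tau-O(1).
\]
So $g_n\to\xi$. Moreover $\log|g_n|\le5n\log10+O(1)$, and $5\log10<12$. After dropping finitely many terms, (1) holds with $\kappa'=2\tau$.

The vertices of a gradient ray also converge to $\xi$, and their Martin limit is $\Psi(\xi)$. So the identity does not extend continuously at $\xi$.

\textbf{Step 4: proof of (2).} The measure $\nu$ is quasi-invariant, so a conull subset of $\Lambda$ contains a whole $G$-orbit. The rays labelled $\sff^{-\infty}$ and $\scc\sff^{-\infty}$ form a geodesic line, so they end at different classes. Hence the orbit contains a point $\eta$ outside the end of $\sff^{-\infty}$. By Lemma \ref{lem:chains}(3), there is a positively oriented gate $q$ on the axis of $\sff$ with $\phi_q(\eta)>0$.

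Fix a large $n$, and let $k\to\infty$ through multiples of $6\delta$. The gates $g_n\sff^kq$ form a chain of finite height. Let $[\xi_n]$ be its end, and let $z'_k$ be the center of $g_n\sff^kq$. The function $\phi$ of this gate is positive at $g_n\sff^k\eta$.

Both $g_n\sff^k$ and $g_n\sff^k\eta$ have heights at most linear in $k$, and their Gromov products with $\xi_n$ grow at least linearly. By Theorem \ref{thm:main}(2), their images under $\Psi$ have the same limit. So \eqref{eq:lower} gives, for large $k$,
\[
K_{\Psi(\eta_n)}(x)\ge\tfrac34c_0,\qquad\text{where }\eta_n=g_n\sff^k\eta .
\]
For large $k$ the center $z'_k$ lies on the ray chosen in Step 2, so $\phi_i(z'_k)>0$. Lemma \ref{lem:chains}(2), applied to both chains, then gives
\[
b_{\eta_n}(z_i)\le b_{z'_k}(z_i)+\delta\le2\delta-|z_i| .
\]
Choose such a $k$ for each $n$. Then $\langle\eta_n,\xi\rangle\ge|z_{i(n)}|-2\delta$, so $\eta_n\to\xi$. But $\Psi(\eta_n)\not\to\Psi(\xi)$, by the choice of $x$.
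\end{proof}

\section{Ancona inequality (III) and application to right-angled Coxeter groups}\label{sec:racg}

Let $G$, $X$ and $\mu$ be as in Theorem \ref{thm:racg}, with standard generating set $S$ and $o=e$. We use standard facts about walls in the Davis complex. The distance between two vertices is the number of walls separating them. Two walls can cross only if their labels are distinct and commute. The Roller boundary is the set of accumulation points of $G$ in $\partial_hX$; see \cite[Section 10.1]{LY}.

\subsection{Monotonicity of the Green function}
The proof of the next lemma is the reflection argument of \cite{Wh,LW}, written for monotone measures.

\begin{lem}\label{lem:mono}
If a vertex $z$ lies on a geodesic from $x$ to $y$, then $\Gr(x,y)\le\min\{\Gr(x,z),\Gr(z,y)\}$.
\end{lem}

\begin{proof}
We may assume $\mu(e)\ge1/2$, so that $\mu$ is non-increasing for the Bruhat order. Write $P^n(u,v)=\mu^{*n}(u^{-1}v)$. Let $t$ be a reflection, and let $H$ be one of its half-spaces. For $u,v\in H$ we have $u^{-1}v<u^{-1}tv$ in the Bruhat order. So the matrix $P_H(u,v)=P(u,v)-P(u,tv)$ on $H\times H$ is nonnegative.

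Splitting sums according to $G=H\sqcup tH$, an induction gives
\[
P^n(u,v)-P^n(u,tv)=P_H^n(u,v)\ge0.
\]
Hence $\Gr(u,v)\ge\Gr(u,tv)=\Gr(tu,v)$. Extending a geodesic by one edge, at either end, changes its endpoint by such a reflection.
\end{proof}

\subsection{Ancona inequality across walls}
The complement of the defining graph is connected and has at least three vertices. So some $s\in S$ fails to commute with two other generators. Choose a closed walk $w=s_1\cdots s_k$ in the complement, with $s_1=s$, which visits every vertex.

Cyclically consecutive letters of $w$ do not commute. Hence the line through $e$ labelled $\cdots www\cdots$ is a geodesic, and its walls $J_i$, $i\in\mathbb Z$, are disjoint and nested. We number them so that $J_1$ is dual to the edge $(e,s)$.

\begin{lem}\label{lem:through}
If all walls of a subpath of length $k$ of this line separate the vertices $u$ and $v$, then each vertex of the subpath lies on a geodesic from $u$ to $v$.
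\end{lem}

\begin{proof}
Otherwise some wall $J$ separates that vertex from both $u$ and $v$. It is not one of the $k$ walls, so it separates the whole subpath from $u$ and $v$. Thus both sides of $J$ meet both sides of each of the $k$ walls, and $J$ crosses all of them. This is impossible, because one of them has the same label as $J$.
\end{proof}

By this lemma, a vertex between $J_i$ and $J_{i+1}$ projects to within $k$ of the $i$-th vertex of the line. Also, if $k$ of the walls $J_i$ separate $u$ and $v$, then $d(u,v)$ exceeds the distance from $u$ to the line by at least $k$. So $w$ is contracting.

Let $\rho$ be the largest length of an element in the support of $\mu$, and put $m=\rho+3$. Let $A$ be the subgroup generated by the star of $s$. It is the set of endpoints of the edges dual to $J_1$.

\begin{lem}\label{lem:flux}
The sum $\sum_{u\in A,\ v\in w^mA}\Gr(u,v)$ is finite.
\end{lem}

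\begin{proof}
The sum equals $\#(A\cap w^mAw^{-m})\sum_{g\in Aw^mA}\Gr(e,g)$. If $h\in A\cap w^mAw^{-m}$, then the walls $J_2,\dots,J_{mk}$ separate $h$ and $hw^m$. By Lemma \ref{lem:through}, $d(h,w)\le d(h,hw^m)=mk$. So the intersection is finite.

The group $G$ is the amalgam of $A$ and $\langle S\setminus\{s\}\rangle$ over the subgroup generated by the link of $s$. The indices are $2$ and at least $3$, by the choice of $s$. So the action on the Bass--Serre tree is non-elementary. By \cite[Theorem 1.2]{MT}, there is $c>0$ such that the walk moves a given vertex of the tree by at most $cn$ in $n$ steps with exponentially small probability. The double coset $Aw^mA$ moves the vertex fixed by $A$ a bounded distance. Hence the expected number of visits to it is finite.
\end{proof}

\begin{thm}\label{thm:wall}
Suppose that all walls of a path labelled $w^{3m}$ separate $x$ and $y$. Then $\Gr(x,y)\asymp\Gr(x,z)\Gr(z,y)$ for every vertex $z$ of the path.
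\end{thm}

\begin{proof}
The lower bound is \eqref{eq:super}. For the upper bound, we may assume that the path runs from $w^{-m}$ to $w^{2m}$, and by the Harnack inequality that $z=e$. The measure $\check\mu$ is also monotone. So, after reversing time if necessary, $x$ is on the side of $w^{-m}$.

On a trajectory from $x$ to $y$, let $u$ be the first point beyond $J_1$, and let $v$ be the first point beyond $J_{mk+1}=w^mJ_1$. Then $u$ occurs no later than $v$, and $d(u,A)\le\rho$ and $d(v,w^mA)\le\rho$.

The $k$ walls before $J_1$ separate $x$ and $u$. The last $k$ walls of the path separate $v$ and $y$. Lemmas \ref{lem:through} and \ref{lem:mono} give $\Gr(x,u)\le\Gr(x,e)$ and $\Gr(v,y)\le\Gr(w^{2m},y)$. Therefore
\[
\Gr(x,y)\le\Gr(x,e)\,\Gr(w^{2m},y)\sum_{d(u,A)\le\rho}\ \sum_{d(v,w^mA)\le\rho}\Gr(u,v).
\]
Lemma \ref{lem:flux} and the Harnack inequality finish the proof.
\end{proof}

\subsection{The partial boundary map}

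\begin{proof}[Proof of Theorem \ref{thm:racg}]
Call a path labelled $w^{3m+1}$ a \emph{block}. Let $\Lambda'$ be the set of Roller boundary points $\xi\in\Lambda$ for which there are infinitely many blocks, no two sharing a wall, all of whose walls separate $e$ and $\xi$. Only finitely many walls separate two vertices, so $\Lambda'$ is $G$-invariant.

Since the walls $J_i$ are nested, a geodesic with an $(r,w^n)$-barrier crosses all walls of a block, provided $n$ is large. Every wall crossed by a gradient ray of $\xi$ separates $e$ and $\xi$. So $\Lambda'$ is conull by Lemma \ref{lem:generic}.

Fix $\xi\in\Lambda'$, and let $\eta\ne\xi$ be a Roller boundary point. We claim that all walls of some path labelled $w^{3m}$ separate $\eta$ and $\xi$. Otherwise, by nesting, in each block of $\xi$ the $k$ walls nearest to $e$ separate $e$ and $\eta$. Given $x\in G$, choose such a block with no wall separating $x$ and $e$, and let $g$ be its endpoint nearest to $e$. Lemma \ref{lem:through} gives $b_\eta(x)=d(x,g)-|g|=b_\xi(x)$. So $\eta=\xi$, and the claim follows.

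Let $g$ be a middle vertex of the path in the claim. Every vertex $u$ is separated from $\eta$ or from $\xi$ by the walls of a subpath of length $k$ with endpoint $g$. By Lemma \ref{lem:through}, $b_\eta(u)+b_\xi(u)\ge b_\eta(g)+b_\xi(g)$. So $\langle\eta,\xi\rangle<\infty$, and $\eta\notin[\xi]$.

Let $z_j$ be vertices nearest to the good centers of a chain that realizes $\hh(\xi)$. By the previous paragraph and Section \ref{sec:map}, they converge to $\xi$ in the Roller compactification and to $\Psi(\xi)$ in the Martin compactification. Moreover $K_{\Psi(\xi)}(z_j)\to\infty$.

In particular, each point of $\Lambda'$ is a limit of vertices in both topologies at once. Both are metrizable. It therefore suffices to show, for sequences $y_n\in G$, that $y_n\to\xi$ if and only if $y_n\to\Psi(\xi)$.

Suppose $y_n\to\xi$. Given $x\in G$, choose a block whose walls separate both $x$ and $e$ from $\xi$, and a vertex $g$ on it. Theorem \ref{thm:wall} gives $K_{y_n}(x)\asymp K_g(x)\asymp K_{z_j}(x)$ for large $n$ and $j$. So every Martin accumulation point $\zeta$ of $(y_n)$ has $K_\zeta\asymp K_{\Psi(\xi)}$. By minimality, $\zeta=\Psi(\xi)$.

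Conversely, suppose $y_n\to\Psi(\xi)$, and that a subsequence converges to a Roller boundary point $\eta\ne\xi$. Let $g$ be a vertex of the path in the claim. Theorem \ref{thm:wall} applies to $(z_j,y_n)$ for large $j$ and large $n$ in the subsequence. Dividing by $\Gr(e,y_n)$ and letting $n\to\infty$ gives
\[
K_{\Psi(\xi)}(z_j)\le C\,\Gr(z_j,g)\,K_{\Psi(\xi)}(g).
\]
The right side tends to $0$ and the left side tends to infinity. This contradiction shows that $y_n\to\xi$.
\end{proof}

\end{document}
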